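\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\epsilon}
\def\cT{{\mathcal T}}
\def\cD{{\mathcal D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Optimal smoothing for the Ostrovsky equation]{Optimal global smoothing for the Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ostrovsky equation, a rotational perturbation of the Korteweg-de Vries equation, on the real line. For real data in $H^s$, $s>-\frac34$, we prove that the solution is global and that its nonlinear part gains $\min(2s+\frac32,\frac12)$ derivatives, with a bound that is polynomial in time. For generic data no larger gain occurs at any nonzero time. Erdo\u{g}an and Tzirakis had obtained every gain below $\min(s+\frac34,\frac12)$, and global solutions were known for $s>-\frac3{10}$. The smoothing estimate comes from a normal form transformation that removes the whole quadratic nonlinearity. The global bounds come from the Gardner transform, applied after a low frequency wave is separated from the solution.
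\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine how much smoother than the data the nonlinear part of a solution of the Ostrovsky equation is. The equation was introduced in \cite{ostr} as a model for long waves in a rotating ocean. We study the Cauchy problem
\be\label{Ostr}\left\{\begin{array}{l}
u_t+u_{xxx}-\partial_x^{-1}u+\partial_x(u^2)=0,\quad x\in\R,\ t\in\R,\\
u(x,0)=f(x)\in H^s(\R),
\end{array}\right.
\ee
with real valued data. Here $\partial_x^{-1}$ is the Fourier multiplier with symbol $\frac1{i\xi}$, and we write $L=\partial_x^3-\partial_x^{-1}$. The sign of the rotation term matters. If the term is dropped one obtains the Korteweg-de Vries (KdV) equation, for which there is no nonlinear smoothing on $\R$, \cite{imt}. If its sign is reversed, smoothing fails for the first Picard iterate, \cite{et}. For periodic KdV, on the other hand, smoothing does hold, \cite{et1}. We refer to \cite{etbook} for applications of such estimates.

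The problem \eqref{Ostr} is locally well--posed for $s>-\frac34$ by the work of Isaza and Mej\'{\i}a \cite{isa} and Tsugawa \cite{tsug}. The case $s=-\frac34$ is treated in \cite{lhy}, and in \cite{ylhd} for the other sign. Conservation of the $L^2$ norm gives global solutions for $s\geq0$. To our knowledge the best global result below $L^2$ is the range $s>-\frac3{10}$ of \cite{isa1}. Global well--posedness down to $-\frac34$ is listed as an open problem in \cite{lhy}.

Nonlinear smoothing for \eqref{Ostr} was discovered by Erdo\u{g}an and Tzirakis \cite{et}. They proved that $u(t)-e^{-tL}f\in H^{s+a}$ on the local existence interval if
$$s>-\tfrac34,\qquad a<\min(s+\tfrac34,\tfrac12),$$
and noted that the estimate can be iterated when $s>-\frac3{10}$. They also showed that the boundary term in their normal form gains no more than half a derivative. The recent paper \cite{yyy} proves smoothing for the nonlinearities $\partial_x(u^{k+1})$, $k\geq6$, and does not cover \eqref{Ostr}. Set
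$$a_s:=\min\big(2s+\tfrac32,\tfrac12\big).$$
Our main result is the following.

\begin{theorem}\label{theo:main}
Fix $s>-\frac34$. The problem \eqref{Ostr} is globally well--posed for real valued $f\in H^s(\R)$. The solution satisfies $u-e^{-tL}f\in C(\R;H^{s+a_s})$, and there is $p=p(s)$ such that
$$\|u(t)-e^{-tL}f\|_{H^{s+a_s}}\leq C(s,\|f\|_{H^s})\la t\ra^{p},\qquad t\in\R.$$
\end{theorem}

Uniqueness is understood in the Bourgain spaces of Section~\ref{sec:notation}, on compact time intervals. Compared with \cite{et}, the gain is doubled for $s\leq-\frac12$, half a derivative is gained for all $s\geq-\frac12$, the endpoint is included, and the estimate is global in the whole range. The exponent cannot be improved.

\begin{theorem}\label{theo:sharp}
Fix $s>-\frac34$. For every $f$ in a dense $G_\delta$ subset of the real space $H^s(\R)$, the solution of \eqref{Ostr} satisfies
$$u(t)-e^{-tL}f\notin H^{s+a}\quad\text{for all }a>a_s\text{ and all }t\neq0.$$
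\end{theorem}

Since $s+a_s\to-\frac34$ as $s\downarrow-\frac34$, it follows that no positive gain is possible for data in $H^{-\frac34}$.

We call a real solution \emph{regular} if $u$ and $\partial_x^{-1}u$ are continuous in time with values in $H^m$ for every $m$. The global part of Theorem~\ref{theo:main} rests on the next bound, which also holds at the endpoint $s=-\frac34$.

\begin{theorem}\label{theo:apriori}
Fix $-\frac34\leq s<0$. Every regular solution of \eqref{Ostr} satisfies, on its interval of existence,
$$\|u(t)\|_{H^s}\les\big(1+\la t\ra\|f\|_{H^s}\big)^{\frac{2|s|}{3+2s}}\|f\|_{H^s}.$$
\end{theorem}

As in \cite{et}, we prove smoothing by combining differentiation by parts, \cite{bit}, with the restricted norm method, \cite{bou,kpv}. In \cite{et} only the low--high interactions are transformed, and the remaining quadratic term is responsible for the restriction $a<s+\frac34$. But the phase $\phi(\xi)=\xi^3-\frac1\xi$ has no three wave resonances at all, so the whole nonlinearity can be transformed. The resulting cubic term behaves at high frequencies like $u^2\partial_x^{-1}u$. Its resonant part gains $2s+\frac32$ derivatives, which matches the exponent for the modified KdV equation in $H^{s+1}$, cf.\ \cite{cs}. The endpoint $a=\frac12$ is reached through a bilinear estimate that covers the long waves having the same group velocity as a given short wave.

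For Theorem~\ref{theo:apriori} we use the Gardner transform $q=kw+w_x+w^2$ of \cite{mgk}. The use of Miura type maps for KdV in $H^{-1}$ is taken from \cite{kpst,bk}, and the recovery of $H^s$ norms by summing over a spectral parameter from \cite{kvz,kt}. A priori bounds for other non-integrable perturbations of KdV were obtained in \cite{il}. The difficulty in our case is that $\partial_x^{-1}$ is unbounded at low frequencies. We absorb its singular part into an auxiliary wave. That wave is then controlled by using the transform a second time, with $k$ equal to the reciprocal of the frequency.

The paper is organized as follows. Section 2 contains the notation and some dyadic estimates. In Section 3 we perform the normal form transformation and estimate the terms it produces. In Section 4 we prove Theorems~\ref{theo:apriori} and~\ref{theo:main}. Section 5 is an Appendix with the examples that prove Theorem~\ref{theo:sharp}.

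\section{Notation}\label{sec:notation}
We normalize the Fourier transform so that $\widehat{fg}=\widehat f*\widehat g$, and write $\la\xi\ra=(1+\xi^2)^{1/2}$. The propagator $e^{-tL}$ has symbol $e^{it\phi(\xi)}$. The Bourgain norms are
$$\|u\|_{X^{s,b}}=\big\|\la\xi\ra^s\la\tau-\phi(\xi)\ra^b\,\widehat u(\xi,\tau)\big\|_{L^2_{\xi,\tau}},$$
and $X^{s,b}_J$ is the space of restrictions to a time interval $J$. We call $\la\tau-\phi(\xi)\ra$ the modulation. Given $\rho\in[\frac12,\frac34)$, we put
$$\eps=\tfrac1{10}\big(\tfrac34-\rho\big),\qquad b=\tfrac12+\eps,\qquad b'=\tfrac12-2\eps>\tfrac38 .$$
For data in $H^s$ we take $\rho=\max(-s,\frac12)$. We use the embedding $X^{s,b}_J\subset C(J;H^s)$ and the standard estimates, valid for $0\in J$ and $|J|\leq1$ (see \cite{gtv,etbook}),
\be\label{linear}
\|e^{-tL}f\|_{X^{s,b}_J}\les\|f\|_{H^s},\qquad
\Big\|\int_0^te^{-(t-t')L}F\,dt'\Big\|_{X^{s,b}_J}\les|J|^{\eps}\|F\|_{X^{s,-b'}_J}.
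\ee

The letters $M,N,N_j$ denote powers of two. A function has \emph{frequency $N$} if its spatial Fourier support lies in $\{N\leq|\xi|<2N\}$ for $N\geq2$, or in $\{|\xi|<2\}$ for $N=1$. The projection onto $|\xi|\geq\mu$ is $P_{\geq\mu}$. In this section $\|\cdot\|_b$ stands for the $X^{0,b}$ norm and Lebesgue norms are taken in space-time. The following estimates are proved by the usual measure counting, cf.\ \cite{kpv,tao}.

\begin{lemma}\label{lem:bil}
Let $u$ and $v$ have frequencies $M\leq N$, with $N\geq2$.

\noindent{\rm(i)} $\|v\|_{L^4}\les N^{-\frac18}\|v\|_{b'}$.

\noindent{\rm(ii)} If $M\leq N/16$, then
$$\|uv\|_{L^2}\les M^{\frac18}N^{-\frac34}\|u\|_b\|v\|_{b'}.$$
If also $\widehat u=0$ for $|\xi|\leq1/N$, then $\|uv\|_{L^2}\les N^{-1}\|u\|_b\|v\|_b$.

\noindent{\rm(iii)} If $2\leq M\approx N$ and the spatial frequencies of $u$ and $v$ have opposite signs, then
$$\|P_{\geq\mu}(uv)\|_{L^2}\les(\mu N)^{-\frac12}\|u\|_b\|v\|_b,\qquad\mu>0.$$
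If $\mu\approx N$, the left side is also $\les N^{-\frac58}\|u\|_b\|v\|_{b'}$.

\noindent In {\rm(ii)} and {\rm(iii)} the indices $b$ and $b'$ may be interchanged.
\end{lemma}
\begin{proof}
Suppose first that $u$ and $v$ have modulations $\approx\lambda_1$ and $\approx\lambda_2$, and let $\lambda=\max(\lambda_1,\lambda_2)$. For fixed $(\xi,\tau)$ put $\xi_2=\xi-\xi_1$ and $\psi(\xi_1)=\phi(\xi_1)+\phi(\xi_2)$. Let $E$ be the set of $\xi_1$ which satisfy the frequency restrictions and $|\psi(\xi_1)-\tau|\les\lambda$. By the Cauchy--Schwarz inequality,
$$\|uv\|_{L^2}\les\min(\lambda_1,\lambda_2)^{\frac12}\sup_{\xi,\tau}|E|^{\frac12}\,\|u\|_{L^2}\|v\|_{L^2}.$$
If $|E|\les C^2\lambda^{2\beta}$ with $\beta\leq\frac12$, the constant here is $\les C\min(\lambda_1^{1/2}\lambda_2^\beta,\lambda_1^\beta\lambda_2^{1/2})$. This can be summed over dyadic modulations, using $\frac38<b'$ and $\frac12<b$. To estimate $|E|$ we use
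$$\psi'=(\xi_1^2-\xi_2^2)\Big(3-\frac1{\xi_1^2\xi_2^2}\Big),\qquad\psi''=6\xi_1-\frac2{\xi_1^3}+6\xi_2-\frac2{\xi_2^3}.$$

For (i), take $u=v$ with one modulation size and frequencies of one sign. Then $|\psi''|\gtrsim N$, so $|E|\les(\lambda/N)^{1/2}$ and $\|v\|_{L^4}\les\lambda^{3/8}N^{-1/8}\|v\|_{L^2}$. Now sum in $\lambda$.

In (ii) we have $|\psi'|\gtrsim N^2$, except when $\frac1{8N}\leq|\xi_1|\leq\frac1N$, and there $|\psi''|\gtrsim N^3$. Hence
$$|E|\les\min(M,\lambda N^{-2})+(\lambda N^{-3})^{\frac12}\les M^{\frac14}N^{-\frac32}\lambda^{\frac34}.$$
Under the additional hypothesis, $|E|\les\lambda N^{-2}$.

In (iii) we have $|\psi'|\gtrsim|\xi_1+\xi_2||\xi_1-\xi_2|\gtrsim\mu N$. Thus $|E|\les\min(N,\lambda/(\mu N))$, which is $\les N^{-5/4}\lambda^{3/4}$ if $\mu\approx N$.
\end{proof}

\begin{lemma}\label{lem:multi}
Let $u_j$ have frequency $N_j$.

\noindent{\rm(a)} Let $M=\min(N_1,N_2,N_3)\geq2$, and suppose that the other two of these numbers are $\approx N$. Then the part of $u_1u_2$ with $|\xi|\approx N_3$ has $L^2$ norm $\les M^{\frac14}N^{-\frac12}\|u_1\|_b\|u_2\|_b$.

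\noindent{\rm(b)} Let $N=\max(N_1,\dots,N_4)$ and $\min(N_1,\dots,N_4)\leq2^{-20}N$. Then
$$\Big|\iint u_1u_2u_3u_4\,dx\,dt\Big|\les(N_1N_2N_3N_4)^{\frac18}N^{-\frac74}\|u_1\|_b\|u_2\|_b\|u_3\|_b\|u_4\|_{b'}.$$
\end{lemma}
\begin{proof}
(a) If $M\approx N$, use Lemma~\ref{lem:bil}(i). If $M\ll N$ and $M\in\{N_1,N_2\}$, use (ii). If $M=N_3\ll N$, only frequencies of opposite signs contribute, and (iii) gives $(MN)^{-1/2}$.

(b) We may assume that the two largest $N_j$ are at least $N/8$. If the other two are at most $2^{-10}N$, pair each of them with a large one and apply (ii) twice. Otherwise three of the $N_j$ are $\approx N$, and the fourth, $M$, is much smaller than these. Decompose the three large factors according to the sign of the frequency. The signs cannot all agree, and two large frequencies with opposite signs have a sum of size $\approx N$. Apply (iii) to this pair and (ii) to the other pair. This gives $N^{-5/8}M^{1/8}N^{-3/4}$, as claimed.
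\end{proof}

\section{Normal form transform}\label{sec:NFT}
For $\xi=\xi_1+\xi_2$ let $\Phi(\xi_1,\xi_2)=\phi(\xi)-\phi(\xi_1)-\phi(\xi_2)$. The identity for $\Phi$ used in \cite{et} can be written as
\be\label{Phi}
\Phi=\frac{3\xi\xi_1\xi_2}{\theta(\xi_1,\xi_2)},\qquad
\theta(\xi_1,\xi_2)=\frac{6(\xi\xi_1\xi_2)^2}{6(\xi\xi_1\xi_2)^2+\xi^2+\xi_1^2+\xi_2^2}.
\ee
In particular $\Phi$ does not vanish, and
\be\label{theta}
0\leq\theta\les\min(1,\ \xi_1^2\xi_2^2,\ \xi_1^2\xi^2).
\ee
For four frequencies with $\xi_1+\xi_2+\xi_3+\xi_4=0$ we have
\be\label{four}
\sum_{j=1}^4\phi(\xi_j)=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_1+\xi_4)\Big(3-\frac1{\xi_1\xi_2\xi_3\xi_4}\Big).
\ee
Indeed, the product of the first three factors is the elementary symmetric polynomial $e_3$, while $\sum\xi_j^3=3e_3$ and $\sum\xi_j^{-1}=e_3/(\xi_1\xi_2\xi_3\xi_4)$.

Define
$$\widehat{B(f,g)}(\xi)=\int\frac{\xi}{\Phi(\xi_1,\xi_2)}\widehat f(\xi_1)\widehat g(\xi_2)\,d\xi_1,\qquad
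\cT(u_1,u_2,u_3)=2B\big(u_1,\partial_x(u_2u_3)\big).$$
By \eqref{Phi}, the symbols of $B$ and $\cT$ are
\be\label{symbols}
\frac{\theta(\xi_1,\xi_2)}{3\xi_1\xi_2}\qquad\text{and}\qquad\frac{2i}3\,\frac{\theta(\xi_1,\xi_2+\xi_3)}{\xi_1}.
\ee

\begin{proposition}\label{prop:normal}
Every regular solution of \eqref{Ostr} satisfies
\begin{multline}\label{normal}
u(t)-e^{-tL}f=B(u(t),u(t))-e^{-tL}B(f,f)\\+\int_0^te^{-(t-t')L}\cT(u,u,u)(t')\,dt'.
\end{multline}
\end{proposition}
\begin{proof}
We have $(\partial_t-i\phi)\widehat u=-\widehat{\partial_x(u^2)}$. Differentiating under the integral sign and using the symmetry of $B$, we find
$$(\partial_t+L)B(u,u)=-\partial_x(u^2)-2B(u,\partial_x(u^2)).$$
Thus $(\partial_t+L)(u-B(u,u))=\cT(u,u,u)$, and \eqref{normal} is Duhamel's formula.
\end{proof}

We prove the $X^{s,b}$ estimates below by duality, with the following conventions. All space-time Fourier transforms may be taken nonnegative, so that symbols can be replaced by majorants. The frequencies, including that of the dual function, sum to zero. A \emph{block} is a choice of dyadic frequencies $N_j$ for all the functions, and $N=\max N_j$. The two largest $N_j$ are $\approx N$. The \emph{contribution} of a block is the constant that multiplies the product of the norms of the dyadic pieces. Contributions of size $O(N^{-\eps})$ are summable.

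The dual function carries the index $b'$. When we use a lower bound for the largest modulation, we may move the index $b'$ to the function with that modulation and give all the others the index $b$. This is because $\lambda^{-b}\lambda_*^{-b'}\leq\lambda^{-b'}\lambda_*^{-b}$ for $\lambda\geq\lambda_*$.

The next proposition estimates the boundary terms. It also contains the bilinear estimate behind the local theory of \cite{isa,tsug}, which we prove because we need its decay in $N$.

\begin{proposition}\label{prop:quad}
For $s\geq-\rho$ we have
\begin{align}
\|B(f,g)\|_{H^{s+\frac12}}&\les\|f\|_{H^s}\|g\|_{H^s},\label{Best}\\
\|\partial_x(uv)\|_{X^{s,-b'}}&\les\|u\|_{X^{s,b}}\|v\|_{X^{-\rho,b}}+\|u\|_{X^{-\rho,b}}\|v\|_{X^{s,b}}.\label{quad}
\end{align}
In \eqref{quad} every block contributes $O(N^{-\eps})$.
\end{proposition}
\begin{proof}
Since $\la\xi\ra^{s+\rho}\les\la\xi_1\ra^{s+\rho}+\la\xi_2\ra^{s+\rho}$, we may take $s=-\rho$. By symmetry, \eqref{theta} and the Cauchy--Schwarz inequality, \eqref{Best} follows from a uniform bound for
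$$\la\xi\ra^{1-2\rho}\int_{|\xi_1|\leq|\xi_2|}\min\big(|\xi_1\xi_2|^{-2},|\xi_1\xi_2|^2\big)\la\xi_1\ra^{2\rho}\la\xi_2\ra^{2\rho}\,d\xi_1.$$
The region $|\xi_2|\leq2$ gives $O(1)$. In the region $|\xi_2|>2$, $|\xi_1|\leq|\xi_2|/2$, we have $|\xi_2|\approx|\xi|$ and obtain
$$|\xi|^{-1}\int_{|\xi_1|\les|\xi|}\min(\xi_1^{-2},\xi_1^2\xi^4)\la\xi_1\ra^{2\rho}\,d\xi_1\les1.$$
In the rest $|\xi_1|\approx|\xi_2|\gtrsim\la\xi\ra$, and we obtain $\la\xi\ra^{1-2\rho}\la\xi\ra^{4\rho-3}\les1$.

We turn to \eqref{quad}. Blocks with $N\les1$ are handled by the H\"older and Bernstein inequalities. Let $N$ be large, and let $M$ be the smallest frequency. The largest modulation is $\gtrsim|\Phi|$.

Case 1) $M\geq2$. Here $|\Phi|\gtrsim MN^2$. The weight is $M^{1-\rho}N^{2\rho}$ if $M$ is the output frequency, and $M^\rho N$ otherwise. Put the function with the largest modulation in $L^2$ and apply Lemma~\ref{lem:multi}(a) to the other two. The contribution is
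$$\les\big(M^{1-\rho}N^{2\rho}+M^\rho N\big)(MN^2)^{-b'}M^{\frac14}N^{-\frac12}\les N^{\rho-\frac34+6\eps}\leq N^{-\eps}.$$

Case 2) $M=1$ is the output frequency. Decompose further into $|\xi|\approx\mu\les1$, with $\mu$ dyadic. The weight is $\mu N^{2\rho}$ and $|\Phi|\gtrsim\mu N^2$. Apply Lemma~\ref{lem:bil}(iii) if the output has the largest modulation, and (ii) otherwise. We obtain
$$\mu N^{2\rho}(\mu N^2)^{-b'}\big((\mu N)^{-\frac12}+N^{-\frac34}\big)\les\mu^{2\eps}N^{2\rho-\frac32+4\eps},$$
and the sum over $\mu$ is $O(N^{-\eps})$.

Case 3) $M=1$ is an input frequency, say that of $u$. The weight is $N$, and $|\Phi|\approx|\xi_1|N^2+|\xi_1|^{-1}\gtrsim N$. If the largest modulation belongs to a high frequency function, Lemma~\ref{lem:bil}(ii) gives $N^{1-b'-\frac34}\leq N^{-\eps}$. If it belongs to $u$, we do not move the index $b'$. We estimate $u$ in $L^2_tL^\infty_x$, $v$ in $L^\infty_tL^2_x$ and the dual function in $L^2$. This gives
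$$N\big\|(|\xi_1|N^2+|\xi_1|^{-1})^{-b}\big\|_{L^2_{\xi_1}}\les N^{1-b-\frac12}=N^{-\eps}.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:cubic}
For $s>-\frac34$ and $\rho=\max(-s,\frac12)$ we have
$$\|\cT(u_1,u_2,u_3)\|_{X^{s+a_s,-b'}}\les\prod_{j=1}^3\|u_j\|_{X^{s,b}}.$$
\end{proposition}
\begin{proof}
The case $s>-\frac12$ follows from the case $s=-\frac12$, because $\la\xi_1+\xi_2+\xi_3\ra\les\la\xi_1\ra\la\xi_2\ra\la\xi_3\ra$. So let $s=-\rho$ and $\sigma=s+a_s=\frac32-3\rho$. Call the dual function $u_4$. On a block the Sobolev weight is $N_4^\sigma(N_1N_2N_3)^\rho$. By \eqref{theta} and \eqref{symbols}, the symbol is bounded by a multiple of
$$K(\xi_1)=\min\big(|\xi_1|^{-1},|\xi_1|N_4^2\big),$$
and
\be\label{Kbounds}
K\leq N_4,\qquad\|K\|_{L^2}\les N_4^{\frac12},\qquad K\leq N_1^{-1}\ \text{ if }N_1\geq2.
\ee
Blocks with $N\les1$ are again trivial. For large $N$ we consider the following cases:
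\begin{itemize}
\item Case 1) $\min N_j>2^{-20}N$.
\item Case 2) $\min N_j\leq2^{-20}N$ and $N_1\geq2$.
\item Case 3) $N_1=1$ and $N_4\leq4$.
\item Case 4) $N_1=1$ and $\min(N_2,N_3)\leq4$.
\item Case 5) $N_1=1$ and $N_2,N_3,N_4\geq8$.
\end{itemize}

Case 1) Applying Lemma~\ref{lem:bil}(i) to all four functions gives the contribution $N^{\sigma+3\rho-1}N^{-\frac12}=1$. The frequencies are comparable, so these blocks can be summed by the Cauchy--Schwarz inequality.

Case 2) By Lemma~\ref{lem:multi}(b) the contribution is
$$\les N_1^{\rho-\frac78}(N_2N_3)^{\rho+\frac18}N_4^{\sigma+\frac18}N^{-\frac74}\les N^{2\rho-\frac32}+N^{\frac18-\rho}\les N^{-\eps}.$$

Case 3) Here $K\les1$, and Lemma~\ref{lem:multi}(b) gives $N^{2\rho-\frac32}\leq N^{-\eps}$.

Case 4) By symmetry let $N_3\leq4$, so that $N_2\approx N_4\approx N$. We use $K\les N$ and apply Lemma~\ref{lem:bil}(ii) to $u_2u_3$ and to $u_1u_4$. The contribution is $\les N^{1+\sigma+\rho-\frac32}=N^{1-2\rho}\leq1$. These blocks are summed by the Cauchy--Schwarz inequality in $N_2\approx N_4$.

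Case 5) Let $M=\min(N_2,N_3,N_4)$. Then $N_2N_3N_4\approx MN^2$, and $|\xi_1+\xi_j|\approx N_j$ for $j=2,3,4$. Write $Ku_1$ for the result of applying the multiplier $K$ to $u_1$. For any ordering $(j,k,l)$ of $(2,3,4)$, only the part of $u_ku_l$ with $|\xi|\approx N_j$ contributes, so Lemma~\ref{lem:multi}(a) applies to it. We claim that, apart from the Sobolev weight, the contribution is
\be\label{case5}
\les N_4^{\frac12}(MN^2)^{-b'}M^{\frac14}N^{-\frac12}.
\ee

Subcase 1: $|\xi_1|N_2N_3N_4\geq1$. By \eqref{four}, the largest modulation is $\gtrsim MN^2$. If it belongs to $u_j$ with $j\geq2$, estimate $Ku_1$ in $L^\infty$, $u_j$ in $L^2$ and $u_ku_l$ in $L^2$. If it belongs to $u_1$, estimate $Ku_1$ in $L^2_tL^\infty_x$, $u_2$ in $L^\infty_tL^2_x$ and $u_3u_4$ in $L^2$. In both situations the passage from $L^\infty_x$ to $L^2_x$ costs $\|K\|_{L^2}\les N_4^{1/2}$, and \eqref{case5} follows.

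Subcase 2: $|\xi_1|N_2N_3N_4<1$. On this set
$$\|K\|_{L^2}\les N_4^2(MN^2)^{-\frac32}\les N_4^{\frac12}(MN^2)^{-\frac12}.$$
Estimating $Ku_1$ in $L^\infty$, $u_4$ in $L^2$ and $u_2u_3$ in $L^2$ gives \eqref{case5} without any gain from the modulations.

Including the weight, the contribution in Case 5 is
$$\les N_4^{\sigma+\frac12}(N_2N_3)^\rho M^{-\frac14}N^{-\frac32+6\eps}.$$
This is $\approx M^{\sigma+\frac14}N^{2\rho-\frac32+6\eps}$ if $M=N_4$, and $\approx M^{\rho-\frac14}N^{\sigma+\rho-1+6\eps}$ otherwise. Both are $\les N^{6\eps}(N^{2\rho-\frac32}+N^{\frac14-\rho})\les N^{-\eps}$.
\end{proof}

\begin{rmk}\label{rmk:critical}
For every $s>-\frac34$, the blocks outside Cases 1 and 4 contribute $O(N^{-\eps})$. We use this in the Appendix.
\end{rmk}

\section{Gardner transform}\label{sec:gardner}
In this section $\|\cdot\|$ is the $L^2_x$ norm, $\|\cdot\|_p$ is the $L^p_x$ norm, and $\partial=\partial_x$.

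\begin{proof}[Proof of Theorem~\ref{theo:apriori}]
The equation is invariant under $(x,t)\mapsto(-x,-t)$, so we work on an interval $[0,T]$. The function $U=-u/3$ solves $U_t+LU=6UU_x$. Let $\kappa\geq1$ be a dyadic number to be chosen later, let $P$ be the projection onto $|\xi|\leq1/\kappa$, and put
$$\|g\|_*=\big\|\la\xi/\kappa\ra^s\widehat g\,\big\|_{L^2}.$$
We split $U=r+q$, where
$$r_t+r_{xxx}=P\partial^{-1}U,\qquad r(0)=PU(0).$$
Then $r=Pr$, the real functions $r$ and $q$ are $C^1$ in time with values in every $H^m$, and
\be\label{qeq}
q_t+q_{xxx}-6qq_x=D+6(rq)_x+6rr_x,\qquad D:=(1-P)\partial^{-1}q.
\ee
Let
$$Y=Y(t)=\sup_{0\leq t'\leq t}\big(\|q(t')\|_*+\|r(t')\|\big),\qquad\delta=\kappa^{-\frac32}Y.$$
By Bernstein's inequality, $\|r_x\|_\infty\les\delta$. We assume for now that $(1+T)\delta\leq\delta_0$, where $\delta_0=\delta_0(s)$ is small.

\smallskip
Step 1) \emph{The transform.} For dyadic $k\geq\kappa$ let $R=(k+\partial)^{-1}$. This is convolution with $e^{-kx}\chi_{x>0}$. Hence $R$ and $R^*=(k-\partial)^{-1}$ have norm $\les k^{-1}$ on $L^p$, and norm $\les k^{-1/p}$ from $L^1$ to $L^p$. Put $\omega_k=k(k/\kappa)^s$. Since $-1<s<0$,
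$$\sum_{k\geq\kappa}\frac{\omega_k^2}{k^2+\xi^2}\approx\la\xi/\kappa\ra^{2s},\qquad\text{so}\qquad\sum_{k\geq\kappa}\omega_k^2\|Rq\|^2\approx\|q\|_*^2.$$
In particular $k^{-1/2}\|Rq\|\les\delta$. By contraction, the equation $w=Rq-R(w^2)$ has a unique solution $w=w_k$ with $\|w\|\ll k^{1/2}$. It is real, $\|w\|\approx\|Rq\|$, and
\be\label{wbounds}
q=kw+w_x+w^2,\qquad k^{-\frac12}\|w\|\les\delta,\qquad\sum_{k\geq\kappa}\omega_k^2\|w_k\|^2\approx\|q\|_*^2.
\ee
The map $g\mapsto R(wg)$ has norm $\les\delta$ on $L^2$. Therefore $A=k+\partial+2w$ is invertible, and $\|A^{-1}g\|\les\|Rg\|$. Iterating $w=Rq-R(w^2)$ shows that $w$ lies in every $H^m$, and $w$ is $C^1$ in time by the implicit function theorem.

Direct differentiation gives Gardner's identity and a companion for the transport term:
\begin{align*}
q_t+q_{xxx}-6qq_x&=A\big[w_t+w_{xxx}-(3kw^2+2w^3)_x\big],\\
(rq)_x&=A\big[(rw)_x\big]-(r_xw)_x-r_xw^2.
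\end{align*}
Thus \eqref{qeq} becomes
\be\label{weq}
w_t+w_{xxx}=(3kw^2+2w^3+6rw)_x+F_1+F_2,
\ee
where
$$AF_1=D,\qquad AF_2=G:=6rr_x-6(r_xw)_x-6r_xw^2.$$
Using $\|D\|\les\kappa Y$ and \eqref{wbounds}, we get
\be\label{Fbounds}
\|F_1\|\les\frac\kappa kY,\qquad\|F_2\|\les\delta\Big(\frac Yk+\|w\|\Big).
\ee

\smallskip
Step 2) \emph{The bound for $q$.} Let $h=(A^*)^{-1}w$, so that $\|h\|\les k^{-1}\|w\|$. By \eqref{weq},
$$\frac12\frac d{dt}\|w\|^2=3\int r_xw^2+\int wF_2+\int hD.$$
From $h=R^*(w-2wh)$ we obtain
$$h=R^*Rq+h_2,\qquad h_2=-R^*\big(R(w^2)+2wh\big).$$
The operator $R^*R(1-P)\partial^{-1}$ is skew-adjoint, so $\int(R^*Rq)D=0$. Also,
$$\|h_2\|_1\les k^{-2}\|w\|^2,\qquad\|h_2\|\les k^{-\frac32}\|w\|^2.$$
The part of $D$ with $|\xi|\leq1$ has $L^\infty$ norm $\les\kappa^{1/2}Y$, and the rest has $L^2$ norm $\les Y$. Since $k\geq\kappa$, it follows that $|\int hD|\les\delta\|w\|^2$. Therefore
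$$\frac d{dt}\|w\|^2\les\delta\big(\|w\|^2+k^{-2}Y^2\big).$$
Integrate in time, multiply by $\omega_k^2$, and sum over $k$. As $\sum_{k\geq\kappa}\omega_k^2k^{-2}\les1$, we arrive at
\be\label{qbound}
\|q(t)\|_*^2\les\|q(0)\|_*^2+t\delta Y^2.
\ee

\smallskip
Step 3) \emph{The bound for $PU$.} Let $Q_k$ be the projection onto $\frac1{2k}<|\xi|\leq\frac1k$. Then $P=\sum_{k\geq\kappa}Q_k$ and $\|Q_kg\|\les k^{-1/2}\|g\|_1$. We estimate $Q_kU$ using $w=w_k$ with the same $k$.

Put $F=F_1+F_2$. We have
$$U-w^2=r+(k+\partial)w,\qquad(k+\partial)F=D+G-2wF,\qquad Q_kD=0.$$
The equations for $r$ and $w$ therefore give
\begin{multline*}
(\partial_t+L)Q_k(U-w^2)\\=Q_k\big[\partial^{-1}(w^2)+(k+\partial)\partial(3kw^2+2w^3+6rw)+G-2wF\big].
\end{multline*}
Call the right side $E_k$. On the range of $Q_k$ we have $|\xi|\approx1/k$, so \eqref{Fbounds} yields
$$\|E_k\|\les k^{\frac12}\|w\|^2+k^{-\frac12}\|w\|_3^3+k^{-\frac12}Y\|w\|+k^{-\frac32}Y^2.$$
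We sum the four terms over $k\geq\kappa$. For the first one we use $s\geq-\frac34$:
$$\sum_kk^{\frac12}\|w_k\|^2=\kappa^{-\frac32}\sum_k(k/\kappa)^{-\frac32-2s}\omega_k^2\|w_k\|^2\les\delta Y.$$
For the second one, the Sobolev inequality and $\frac16-s<1$ give
$$\|w\|_3\les\|Rq\|_{\dot H^{1/6}}+k^{-\frac13}\|w\|^2\les k^{\frac16}\omega_k^{-1}Y.$$
Its sum is thus $\les Y^3\sum_k\omega_k^{-3}\les\delta^2Y$. The last two sums are $\les\delta Y$, because $\|w\|\les\omega_k^{-1}Y$. In the same way, $\sum_k\|Q_k(w_k^2)\|\les\delta Y$. Since $e^{-tL}$ is unitary, Duhamel's formula gives
\be\label{PUbound}
\|PU(t)\|\leq\|PU(0)\|+C(1+t)\delta Y.
\ee

\smallskip
Step 4) \emph{Conclusion.} We have $r=PU-Pq$ and $\|Pq\|\les\|q\|_*$. Hence \eqref{qbound} and \eqref{PUbound} imply
$$Y\leq C_0\|U(0)\|_*+C_0\delta_0^{\frac12}Y.$$
Fix $\delta_0$ with $C_0\delta_0^{1/2}\leq\frac12$. By continuity of $Y$, we conclude that $Y(T)\leq2C_0\|U(0)\|_*$, provided that $(1+T)\kappa^{-3/2}\|U(0)\|_*$ is sufficiently small. Finally,
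$$\|g\|_{H^s}\les\|g\|_*\les\kappa^{-s}\|g\|_{H^s}.$$
So the smallness condition holds for some $\kappa$ with $\kappa^{\frac32+s}\approx1+\la T\ra\|f\|_{H^s}$. For this $\kappa$ we have $\|u(T)\|_{H^s}\les Y(T)\les\kappa^{-s}\|f\|_{H^s}$, which is the claim.
\end{proof}

\begin{rmk}
This proof uses neither dispersive estimates nor the sign of the rotation term. Theorem~\ref{theo:apriori} therefore holds uniformly with $\partial_x^{-1}u$ replaced by $\gamma\partial_x^{-1}u$, $|\gamma|\leq1$. At $s=-\frac34$ we prove only the a priori bound. For the local theory at that exponent see \cite{lhy,ylhd}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By \eqref{linear} and \eqref{quad}, the contraction principle gives a unique solution in $X^{s,b}_J$ on an interval of length $|J|\approx(1+\|f\|_{H^{-\rho}})^{-1/\eps}$. It satisfies $\|u\|_{X^{s,b}_J}\les\|f\|_{H^s}$ and is Lipschitz in $f$ on bounded sets. By \eqref{quad}, higher regularity persists.

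Suppose that $\widehat f\in C_c^\infty(\R\setminus\{0\})$. Then $u$ is regular, since
$$\partial_x^{-1}u=e^{-tL}\partial_x^{-1}f-\int_0^te^{-(t-t')L}u^2\,dt'.$$
Theorem~\ref{theo:apriori} bounds its $H^{-\rho}$ norm, so it is global. Such data are dense in $H^s$, and on a bounded time interval the time step depends only on $\|f\|_{H^{-\rho}}$ and on the length of the interval. Passing to the limit proves global well--posedness, and extends Theorem~\ref{theo:apriori} to all data in $H^s$, $-\frac34<s<0$.

By Propositions~\ref{prop:quad} and~\ref{prop:cubic}, the identity \eqref{normal} also passes to the limit, and its right side belongs to $C(\R;H^{s+a_s})$. Let $m=1+\sup_{|t'|\leq|t|}\|u(t')\|_{H^s}$. Split the integral in \eqref{normal} into $O(\la t\ra m^{1/\eps})$ local existence intervals. Each contributes $O(m^3)$, and the boundary terms are $O(m^2)$. Thus
\be\label{poly}
\|u(t)-e^{-tL}f\|_{H^{s+a_s}}\les\la t\ra m^{3+\frac1\eps}.
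\ee
For $s<0$, $m$ grows polynomially by Theorem~\ref{theo:apriori}. For $s\geq0$ we argue by induction in steps of $\frac12$. Since $a_{s-\frac12}=\frac12$, the theorem at the level $s-\frac12$ gives a polynomial bound for $\|u(t)\|_{H^s}$, and \eqref{poly} then gives the theorem at the level $s$.
\end{proof}

\section{Appendix}
Here we prove Theorem~\ref{theo:sharp}. Fix $s>-\frac34$, let $\sigma=s+a_s$, and write $\cD(t,f)=u(t)-e^{-tL}f$. Let $\Pi_N$ be the projection onto $N\leq\xi\leq N+1$. We first show that a perturbation with very high and very low frequencies decouples from a fixed solution.

\begin{lemma}\label{lem:decouple}
Fix a real $f_0\in H^s$ and $n\geq1$. Let $g_N=\ell_N+h_N$ be real and bounded in $H^s$, where $\widehat\ell_N$ is supported in $|\xi|\leq2/N$ and $\widehat h_N$ in $N\leq|\xi|\leq N+1$. Put $y_N=e^{-tL}g_N$ and
\begin{align*}
\cD_2&=B(y_N,y_N)-e^{-tL}B(g_N,g_N),\\
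\cD_3&=\int_0^te^{-(t-t')L}\cT(y_N,y_N,y_N)\,dt'.
\end{align*}
Then, as $N\to\infty$,
$$\sup_{|t|\leq n}\big\|\Pi_N\big[\cD(t,f_0+g_N)-\cD_2-\cD_3\big]\big\|_{H^\sigma}\to0.$$
\end{lemma}
\begin{proof}
Let $J=[-n,n]$, and let $u_0$ and $u_N$ be the solutions with data $f_0$ and $f_0+g_N$. They are bounded in $X^{s,b}_J$, as is $y_N$. The difference $z=u_N-u_0-y_N$ vanishes at $t=0$ and solves
$$z_t+Lz+\partial_x\big(z(u_N+u_0+y_N)\big)=-\partial_x\big(y_N(2u_0+y_N)\big).$$
The right side tends to zero in $X^{s,-b'}_J$. Indeed, by Proposition~\ref{prop:quad}, the blocks whose largest frequency exceeds $\Lambda$ contribute $O(\Lambda^{-\eps/2})$ in total. In the other blocks, for large $N$, the factor $y_N$ reduces to $e^{-tL}\ell_N$, whose $L^\infty$ norm is $O(N^{-1/2})$. Applying \eqref{linear} and \eqref{quad} on a fixed finite number of short intervals, we obtain $z\to0$ in $X^{s,b}_J$.

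By Propositions~\ref{prop:quad} and~\ref{prop:cubic}, we may therefore replace $u_N$ by $u_0+y_N$ on the right side of \eqref{normal}. It remains to show that the terms containing $u_0$ tend to zero after $\Pi_N$ is applied. By the same propositions and density, we may assume that $u_0$ has spatial frequencies in $\Lambda^{-1}\leq|\xi|\leq\Lambda$ for a fixed $\Lambda$.

In the bilinear terms the symbol is then $O(1/N)$, so their $H^\sigma$ norm is $O(N^{-1/2})$. In the trilinear terms Case 1 of Proposition~\ref{prop:cubic} does not occur. By Remark~\ref{rmk:critical} only Case 4 is left, with $u_0$ as one of the two low frequency factors. If it is the first factor, we have $K\leq\Lambda$ in place of $K\les N$. If it is the other one, the second estimate of Lemma~\ref{lem:bil}(ii) gives $N^{-1}$ in place of $N^{-3/4}$ for $u_2u_3$. Either way we gain a power of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
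Let $\mathcal F_n$ be the set of real $f\in H^s$ such that $\|\cD(t,f)\|_{H^{\sigma+1/n}}\leq n$ for some $t$ with $\frac1n\leq|t|\leq n$. It is closed, by continuity of the flow and Fatou's lemma. Every $f$ outside $\bigcup_n\mathcal F_n$ has the required property. By Baire's theorem it suffices to show that $\mathcal F_n$ has empty interior.

Fix $n$ and $f_0$. For each small $\eta>0$ we construct $g_N$ as in Lemma~\ref{lem:decouple}, with $\|g_N\|_{H^s}\les\eta$ and
\be\label{lower}
\liminf_{N\to\infty}\ \inf_{\frac1n\leq|t|\leq n}\|\Pi_N(\cD_2+\cD_3)\|_{H^\sigma}>0.
\ee
Then $\|\cD(t,f_0+g_N)\|_{H^{\sigma+1/n}}\gtrsim N^{1/n}$ for all such $t$. Thus $f_0+g_N\notin\mathcal F_n$ for large $N$, which finishes the proof.

\smallskip
Case 1) $s\leq-\frac12$. We use a wave packet of the kind familiar from the ill--posedness theory of KdV, \cite{bou97}. Let $I=[N,N+cN^{-1/2}]$ with $c=c(n)$ small, and take
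$$\ell_N=0,\qquad\widehat h_N(\xi)=\eta N^{\frac14-s}\chi_I(|\xi|).$$
Then $\Pi_N\cD_2=0$. For $\xi\in I$, the only contributions to $\widehat\cD_3(\xi)$ come from $\xi=p_1+p_2-p_3$ with $p_j\in I$. Summing over the position of the negative frequency in \eqref{symbols}, we get
$$|\widehat\cD_3(\xi)|=\tfrac23\eta^3N^{\frac34-3s}\Big|\int_0^t\iint e^{-it'\Omega}\,\Theta\,dp_1\,dp_2\,dt'\Big|,$$
where $\Omega=\phi(\xi)-\phi(p_1)-\phi(p_2)+\phi(p_3)$ and
$$\Theta=\frac{\theta(p_1,p_2-p_3)}{p_1}+\frac{\theta(p_2,p_1-p_3)}{p_2}-\frac{\theta(-p_3,p_1+p_2)}{p_3}.$$
By \eqref{four}, $|\Omega|\les c^2$, so $\cos(t'\Omega)\geq\frac12$ if $c$ is small. The domain of $(p_1,p_2)$ has area $\approx c^2/N$. Outside a subset of area $O(N^{-5/4})$ we have $|p_1-p_3|,|p_2-p_3|\geq N^{-3/4}$. There each $\theta$ equals $1+o(1)$, and $\Theta=(1+o(1))/N$. Everywhere $|\Theta|\leq3/N$. Hence $|\widehat\cD_3|\gtrsim|t|c^2\eta^3N^{-\frac54-3s}$ on $I$, and
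$$\|\Pi_N\cD_3\|_{H^\sigma}\gtrsim|t|c^{\frac52}\eta^3N^{\sigma-3s-\frac32}=|t|c^{\frac52}\eta^3.$$
This proves \eqref{lower}.

\smallskip
Case 2) $s>-\frac12$. We use an odd version of the example in \cite[Remark 3.3]{et}:
$$\widehat\ell_N(\xi)=i\eta N^{\frac12}\,{\rm sign}(\xi)\chi_{[\frac1N,\frac2N]}(|\xi|),\qquad\widehat h_N(\xi)=\eta N^{-s}\chi_{[N,N+1]}(|\xi|).$$
For $\xi\in[N+\frac14,N+\frac34]$, substituting $\xi_1=x/N$ gives
$$|\widehat\cD_2(\xi)|=2\eta^2N^{-s-\frac12}\Big|\int_{1\leq|x|\leq2}\frac{\xi\,{\rm sign}(x)}{\Phi}\big(e^{-it\Phi}-1\big)\,dx\Big|.$$
Here $\Phi=N(3x+\frac1x)+O(1)$, and the error is $O(1)$ together with its $x$ derivatives. So $\xi\,{\rm sign}(x)/\Phi$ is positive and $\approx1$, while $|\partial_x\Phi|\approx N$ and $|\partial_x^2\Phi|\les N$. An integration by parts shows that the term with the exponential is $O(n/N)$ for $|t|\geq\frac1n$. Therefore $\|\Pi_N\cD_2\|_{H^{s+1/2}}\gtrsim\eta^2$ for large $N$. By Proposition~\ref{prop:cubic}, $\|\cD_3\|_{H^{s+1/2}}\leq C_n\eta^3$. Thus \eqref{lower} holds for small $\eta$.
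\end{proof}

\end{document}
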